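\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle_z}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Slow kinks in dipole chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the topological discrete sine-Gordon system, which models a chain of rotating dipoles, has no monotone travelling kink at any sufficiently low nonzero speed, although it has no Peierls-Nabarro barrier. Without monotonicity, the speeds below $s$ of travelling kinks in any fixed $H^2$ ball about the static kink form a set of measure $O(s^{4/3}\log^2 s)$. Hence the static kink does not continue to a bounded branch of exact propagating kinks, a possibility left open by Speight and Zolotaryuk. Their instability theorem for static solutions is also sharpened to an exact count of unstable modes. The results hold at every lattice spacing $0<h<2$.
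\end{abstract}

\section{Introduction}

The topological discrete sine-Gordon (TDSG) system of Speight and Ward \cite{spewar} has a continuous family of static kinks, all of the same energy, so an arbitrarily gentle push sets a kink moving. Speight and Zolotaryuk \cite{spezol} showed that the system describes a chain of electric dipoles, and that its finite energy static solutions are unstable unless they are kinks, antikinks or vacua. They also looked numerically for exact travelling kinks. All those they found carried an oscillatory tail, but at low speed its amplitude was too small to resolve. They left open whether it vanishes on a whole interval of speeds $(0,s_*]$.

Work on related lattices points both ways. The resonance count of Aigner, Champneys and Rothos \cite{acr} argues against slow travelling kinks, but it is heuristic and presumes genericity. Oxtoby, Pelinovsky and Barashenkov \cite{opb} found that monotone travelling kinks in barrier-free $\phi^4$ lattices occur at most at isolated speeds, using formal asymptotics as $h\to0$ and numerically computed Stokes constants. The normal form of Iooss and Pelinovsky \cite{ip} and the recent expansions of Kogan \cite{kog} also concern the long wave regime, far from the strongly discrete dipole chain. On the other side, Barashenkov and van Heerden \cite{bvh} changed only the inertial term of the TDSG equation and obtained monotone kinks for a whole interval of speeds around zero. For an overdamped lattice with translation invariant static fronts, Hupkes, Pelinovsky and Sandstede \cite{hps} proved that propagation cannot fail. So the static theory cannot decide the question, and we know of no rigorous result on it for the TDSG system itself.

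The purpose of this paper is to prove three results, for every fixed $0<h<2$.
\begin{itemize}
\item No monotone travelling kink exists at any sufficiently low nonzero speed (Theorem \ref{mono}).
\item For every $M$, the speeds of travelling kinks within $H^2$ distance $M$ of the static kink, monotone or not, have density zero at $s=0$ (Theorem \ref{main}).
\item Every finite energy static solution is a kink, antikink or vacuum with finitely many reversed links, and has exactly one unstable mode per reversed link (Theorem \ref{index}).
\end{itemize}

The first two have a common cause. A slow kink moves nonuniformly across each lattice cell \cite{spewar}. We show that its tail therefore contains the exponential $e^{(a+2\pi ik)z}$ for every large integer $k$, where $a$ is the static decay rate. At small nonzero speed this term decays more slowly than $e^{az}$, which is incompatible with monotonicity. At speeds of order $1/k$ it becomes a phonon. We connect the two regimes by a path of {\em complex} speeds along which its coefficient is holomorphic, so that no exponentially small quantity has to be computed. Reading tails off a Laplace transform is standard for advance-delay equations \cite{mp}, and the use of complex speeds is borrowed from the limiting absorption principle.

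Section \ref{sec:model} fixes notation and section \ref{sec:stat} treats static solutions. Section \ref{sec:slow} describes the low speed limit, which is applied to monotone kinks in section \ref{sec:mono}. Section \ref{sec:cx} constructs kinks of complex speed, section \ref{sec:prop} treats general travelling kinks, and section \ref{sec:conc} says what remains open.

\section{The model}\label{sec:model}

Fix $0<h<2$ and put $a=\log\frac{2+h}{2-h}$, $c=\cosh a$. The TDSG potential energy $E_P$ of a sequence of angles $x=(x_n)$ is given by
\begin{equation}
U(x):=2\sinh a\;E_P(x)=\sum_n(c-c\cos x_n\cos x_{n+1}-\sin x_n\sin x_{n+1}).
\end{equation}
After multiplying time by $\sqrt{4-h^2}/2h$, the equation of motion is
\begin{equation}\label{eom}
\ddot x+G(x)=0,
\end{equation}
where $G=\nabla U$ has components
\[
G_n=c\sin x_n(\cos x_{n+1}+\cos x_{n-1})-\cos x_n(\sin x_{n+1}+\sin x_{n-1}).
\]
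The nearest neighbour dipole chain is the case $c=2$, with the sign of every second angle reversed \cite{spezol}. The derivative of $G$ is the Jacobi operator
\begin{gather*}
(J_xv)_n=d_nv_n-r_nv_{n+1}-r_{n-1}v_{n-1},\\
d_n=\partial G_n/\partial x_n,\qquad r_n=\cos x_n\cos x_{n+1}+c\sin x_n\sin x_{n+1}.
\end{gather*}
At both vacua, $x=0$ and $x=\pi$, it equals $J_0$, with $d_n=2c$ and $r_n=1$.

The {\em Bogomol'nyi solutions} are the sequences $y$ with $\tan(y_n/2)=te^{\pm an}$, $t\in\R\cup\{\infty\}$. They are vacua if $t=0,\infty$. Otherwise they have $E_P=1$, the least possible energy of a sequence joining the two vacua \cite{spewar}. We write $K(z)=2\tan^{-1}e^{az}$.

The {\em fibre} at $z$ of a function $f$ on $\R$ is the sequence $(f(z+n))_{n\in\Z}$. Thus the fibres of $K$ are the static kinks. The maps $G$ and $J$ act on functions fibre by fibre. A wave $\phi(n-st)$, in the original time variable, solves the equation of motion if and only if
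\begin{equation}\label{tw}
\eps\phi''+G(\phi)=0,\qquad \eps=\frac{4h^2s^2}{4-h^2}.
\end{equation}
A {\em travelling kink} is a real $C^2$ solution with $\eps>0$, $\phi(-\infty)=0$ and $\phi(\infty)=\pi$.

We put $\ip fg=\sum_nf(z+n)g(z+n)$ and write $|f|_z$ for the $\ell^2$ norm of the fibre. The $L^2(\R)$ norm is $\|f\|$, and $\|f\|_\delta=\|f\cosh\delta z\|$. Note that
\begin{equation}\label{sob}
\|f\|^2=\int_0^1|f|_z^2\,dz,\qquad |f|_z^2\le\|f\|^2+2\|f\|\,\|f'\|.
\end{equation}
Constants $C$ are independent of $\eps$ unless we say otherwise.

\section{Static solutions}\label{sec:stat}

Let $e_n=(\cos x_n,\sin x_n)$, $f_n=(\cos x_n,c\sin x_n)$ and $f_n^\perp=(c\sin x_n,-\cos x_n)$. Then
\[
G_n=f_n^\perp\cdot(e_{n+1}+e_{n-1}),\qquad r_n=f_n\cdot e_{n+1},\qquad r_{n-1}=f_n\cdot e_{n-1}.
\]
Resolving the unit vectors $e_{n\pm1}$ along $f_n$ and $f_n^\perp$ gives

\begin{lemma}\label{refl}
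$G_n=0$ if and only if either (i) $e_{n+1}$ is the mirror image of $e_{n-1}$ in the line $\R f_n$, in which case $r_n=r_{n-1}$, or (ii) $e_{n+1}=-e_{n-1}$, in which case $r_n=-r_{n-1}$.
\end{lemma}

Case (ii) is the exceptional triple of \cite{spezol}, and the invariance of $r$ in case (i) is credited there to Ward. The static problem is a special case of the integrable one solved by Veselov \cite{ves}. What we add is that the sign of $r$ determines the Morse index.

\begin{thm}\label{index}
Modulo $2\pi$, the finite energy static solutions are precisely
\begin{equation}\label{walk}
x_n=y_{n-2\nu_n}+\pi\nu_n,\qquad \nu_n=\#\{j\in\mathcal R:j<n\},
\end{equation}
where $y$ is a Bogomol'nyi solution and $\mathcal R\subset\Z$ is finite. The set $\mathcal R$ consists of the {\em reversed} links, those with $r_j=-1$. The energy is $E_P(y)+|\mathcal R|\coth a$, and the negative spectrum of $J_x$ consists of exactly $|\mathcal R|$ eigenvalues.
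\end{thm}

\pf Finite energy implies $r_n\to1$ as $|n|\to\infty$. By Lemma \ref{refl}, $r_n=\pm1$, with $r_n=-1$ on a finite set $\mathcal R$. The sequence $\tilde x_n=x_n-\pi\nu_n$ has $r=1$ on every link. This says that $\tan(\tilde x_{n+1}/2)=e^{\pm a}\tan(\tilde x_n/2)$, and the two roots are mirror images in $\R f_n$. In case (i) the angles $\tilde x_{n\pm1}$ are mirror images, and in case (ii) they coincide. So $\tilde x$ walks along a Bogomol'nyi solution $y$, forwards when $r_n=1$ and backwards when $r_n=-1$. This is (\ref{walk}). Conversely, (\ref{walk}) satisfies (i) or (ii) at each site.

A forward step across a link of $y$ of energy $u$ contributes $u$ to $U$, and a backward step contributes $2c-u$. Each link is crossed forwards once more than backwards, so $U(x)=U(y)+2c|\mathcal R|$.

Put $\omega_n=|\sin y_{n-2\nu_n}|$, or $\omega_n=e^{a(n-2\nu_n)}$ if $y$ is a vacuum. Differentiating (\ref{walk}) along the Bogomol'nyi family gives $J_x\omega=0$. Using this to eliminate $d_n$, we find for real $v\in\ell^2$
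\begin{equation}\label{squares}
\langle v,J_xv\rangle=\sum_nr_n\omega_n\omega_{n+1}\Big(\frac{v_{n+1}}{\omega_{n+1}}-\frac{v_n}{\omega_n}\Big)^2 .
\end{equation}
So the form is nonnegative on a subspace of codimension $|\mathcal R|$. The sequence equal to $\omega_n$ for $n\le j$ and to $0$ for $n>j$ lies in $\ell^2$, and only the $j$th bracket is nonzero on it. The form is negative definite on the span of these sequences with $j\in\mathcal R$. The min-max principle completes the proof.\epf

For a kink, (\ref{squares}) shows that $J_K\ge0$ on each fibre, with kernel spanned by $K'$. Here $r_n=1$ and $d_n=(\omega_{n+1}+\omega_{n-1})/\omega_n\le2c$, and $J_K-J_0$ is compact. By continuity and periodicity in the kink position, there is $g>0$ such that on every fibre
\begin{equation}\label{gap}
\operatorname{spec}J_K\subset\{0\}\cup[g,2c+2].
\end{equation}

\section{The low speed limit}\label{sec:slow}

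The static kinks form a curve $\mathcal M$ with metric $m(b)\,db^2$, where
\[
m(b)=a^2\sum_n\sech^2a(b+n).
\]
In the geodesic approximation \cite{man,spewar}, a slow kink traverses $\mathcal M$ at constant speed. Accordingly, let
\[
\mu=\Big(\int_0^1\sqrt m\Big)^2,\quad Z(b)=\int_0^b\sqrt{m/\mu},\quad B=Z^{-1},\quad \chi_0=K\circ B,
\]
and write $\psi=\chi_0'$, $J=J_{\chi_0}$. Then $B$ is odd, $B(z+1)=B(z)+1$, and
\begin{equation}\label{ids}
G(\chi_0)=0,\quad J\psi=0,\quad\ip\psi\psi=\mu,\quad\ip\psi{\psi'}=0,\quad U'''_{\chi_0}(\psi,\psi,\psi)=0.
\end{equation}
The last identity follows by differentiating $J\psi=0$ and pairing with $\psi$.

Since $\mathcal M$ is invariant under lattice shifts, it has a tubular neighbourhood of uniform $\ell^2$ width. If all fibres of a travelling kink lie close to $\mathcal M$, we can write
\begin{equation}\label{tube}
\phi=\chi_0\circ\zeta+w,\qquad\ip w{\psi\circ\zeta}=0,\qquad\zeta(z+1)=\zeta(z)+1.
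\end{equation}
The gap (\ref{gap}), the derivative of the constraint, and conservation of the energy $\frac\eps2|\phi'|_z^2+U$ give respectively
\begin{equation}\label{three}
\begin{gathered}
|w|_z\le C\eps|\phi''|_z,\qquad \ip{\phi'}{\psi\circ\zeta}=\zeta'\,(\mu+O(|w|_z)),\\
|\phi'|_z^2={\rm const}+O(|w|_z^2/\eps).
\end{gathered}
\end{equation}

To measure tails, fix a smooth function $\kappa$ equal to $0$ for $z\le-1$ and $\pi$ for $z\ge1$. For a solution $\phi$ of (\ref{tw}), with any complex $\eps$, put
\begin{gather*}
N_\phi=(\eps\partial^2+J_0)(\phi-\kappa)=J_0(\phi-\kappa)-G(\phi)-\eps\kappa'',\\
F(\phi,\lambda)=\int_\R e^{-\lambda z}N_\phi\,dz.
\end{gather*}
For bounded $\phi$ and $|z|>2$, the function $N_\phi$ is cubic:
\begin{equation}\label{cubic}
|N_\phi(z)|\le C\sum_{|j|\le1}|(\phi-\kappa)(z+j)|^3.
\end{equation}
The symbol of $\eps\partial^2+J_0$ is
\[
\Delta_\eps(\lambda)=\eps\lambda^2+2c-2\cosh\lambda.
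\]
Integration by parts therefore shows that
\begin{equation}\label{vanish}
\Delta_\eps(\lambda)=0\ \text{ and }\ e^{-\lambda z}(\phi-\kappa)\in L^1\quad\Longrightarrow\quad F(\phi,\lambda)=0.
\end{equation}
Both nonexistence proofs set (\ref{vanish}) against the following fact.

\begin{lemma}\label{tail}
$F(\chi_0,a+2\pi ik)\ne0$ for all integers $k$ with $|k|$ sufficiently large.
\end{lemma}

\pf As $z\to-\infty$, $\chi_0=2e^{aB}+O(e^{3az})$. Summing over unit intervals gives, for $a/2<\re\lambda<a$,
\[
F(\chi_0,\lambda)=2(c-\cosh\lambda)\Big[\frac2{e^{a-\lambda}-1}\int_0^1e^{aB(z)-\lambda z}dz+O(1)\Big].
\]
Let $\lambda\to a+2\pi ik$, integrate by parts and substitute $z=Z(b)$. At $\lambda=a+2\pi ik$ we obtain
\begin{equation}\label{Fk}
F(\chi_0,\lambda)=\frac{4a\sinh a}{\lambda}\int_0^1e^{ab-\lambda Z(b)}\,db.
\end{equation}
The integrand has period $1$. By conjugation it suffices to treat $k\to-\infty$.

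Put $\tau=\pi/2a$. The function $m$ is elliptic with periods $1$ and $2i\tau$, and comparing poles gives $m(b)={\rm const}-\wp(b-i\tau)$. Hence it maps the rectangle with corners $0,\frac12,\frac12+i\tau,i\tau$ conformally onto a half plane, and is real and strictly monotone along the boundary. Now
\[
m(\tfrac12)>0>m(\tfrac12+i\tau)=-a^2\sum_n\sinh^{-2}a(n+\tfrac12).
\]
So $m$ decreases anticlockwise and $\im m<0$ inside. Its only zero in the closed rectangle is a simple one, at $b_*=\frac12+i\beta$ with $0<\beta<\tau$, and $m'(b_*)$ is a positive multiple of $i$.

Thus $Z$ is holomorphic for $|\im b|<\beta$ and continuous up to the boundary, and we may move the contour in (\ref{Fk}) to $[0,1]+i\beta$. On its left half $\im\sqrt m<0$, so $\im Z$ strictly decreases. By the symmetry $Z(1-\bar b)=1-\overline{Z(b)}$, it strictly increases on the right half. Near the minimum,
\[
Z(b_*\pm t)-Z(b_*)=\gamma\,(i\pm1)\,t^{3/2}(1+O(t)),\qquad t>0,
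\]
with $\gamma>0$. By Laplace's method the integral in (\ref{Fk}) is asymptotic to
\[
2e^{ab_*-\lambda Z(b_*)}\re\int_0^\infty e^{-2\pi|k|\gamma(1-i)t^{3/2}}dt .
\]
The last integral is a positive multiple of $|k|^{-2/3}e^{i\pi/6}$, so its real part is nonzero.\epf

\section{Monotone propagating kinks}\label{sec:mono}

The next theorem assumes nothing about the energy or the rate of decay of the kink.

\begin{thm}\label{mono}
For each $0<h<2$ there is $s_0>0$ such that no nondecreasing travelling kink has speed $0<|s|<s_0$.
\end{thm}

\pf Suppose $\phi_j$ are such kinks with $\eps_j\to0$, translated so that $\phi_j(0)=\pi/4$. Put $\sigma_j=\sqrt{\eps_j}$. We pass freely to subsequences, and often omit the index $j$.

{\it Step 1: the fibres approach static kinks.} Consider a nonconstant, nondecreasing static sequence in $[0,\pi]$. Its limits are constant solutions, so they lie in $\{0,\pi/2,\pi\}$, where $r=1,c,1$ respectively. Since $|r_n|$ is constant, the limits are $0$ and $\pi$. If case (ii) of Lemma \ref{refl} never occurs, the sequence is a kink. If it occurs at $n$, then $x_{n-1}=0$, $x_{n+1}=\pi$ and $G_{n-1}=-\sin x_n=0$, so the sequence is a step with values in $\{0,\pi\}$.

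For any $z_j\in[0,1]$, the functions $\phi_j(z_j+n+\sigma_jt)$ solve (\ref{eom}) and have bounded derivatives in $t$. So they subconverge to a solution $x_n(t)$. It is nondecreasing in $t$, and $x_n(t)\le x_{n+1}(t')$ for all $t,t'$. The limits $x^\pm=x(\pm\infty)$ are static, and $\dot x_n(\pm\infty)=0$.

Take first $z_j=0$. Since $x_0(0)=\pi/4$, neither of $x^\pm$ is constant. If either were a step, then $x_n\equiv0$ for $n<0$, and the equation at site $-1$ would give $\sin x_0=0$. So both are kinks. Fix this subsequence. By monotonicity, $\phi_j-\kappa$ is as small as we please for $|z|$ and $j$ large.

For general $z_j$, the limit $x(t)$ now lies between two fixed kinks. Hence $x^\pm$ are kinks, and the energy of $x(t)$ is finite, conserved and equal to that of a static kink. This is the minimum energy, so $x$ is itself a static kink.

{\it Step 2: decay.} Let $0<\delta<a$, put $\eta^2=c-\cosh\delta$, and suppose $\delta\sigma<\eta$. For $z\in[0,1]$, the functions $u_n(t)=\phi'(z+n+\sigma t)$ are bounded and nonnegative, and $\ddot u+J_\phi u=0$. For a positive integer $T$, take the test function
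\[
p_n(t)=e^{\delta(T-||n|-T|)}\sech\eta t.
\]
It satisfies $\ddot p+J_0p\ge\eta^2p$ for $n\ne0$. So there is $\rho$ such that $\ddot p+J_\phi p\ge\frac12\eta^2p$ unless $n=0$ or $|n+\sigma t|<\rho$, and $\ddot p+J_\phi p\ge-Cp$ everywhere. Since $\sum_n\int u_n(\ddot p+J_\phi p)_n\,dt=0$, letting $T\to\infty$ gives
\begin{equation}\label{test}
\sum_ne^{\delta|n|}\int u_n\sech\eta t\,dt\le C\int e^{\delta\sigma|t|}\sech\eta t\;{\sum_n}'u_n\,dt,
\end{equation}
where $\sum'$ runs over the boundedly many excepted sites. For fixed $\delta$, Step 1 makes $\rho$ and $C$ independent of large $j$.

Integrating (\ref{test}) over $z\in[0,1]$ and using $\int\phi'=\pi$ bounds $\int e^{\delta|z|}\phi'$. Therefore
\begin{equation}\label{dec1}
|\phi-\kappa|\le C_\delta e^{-\delta|z|}.
\end{equation}
The right side of (\ref{test}) is also at most $CP$, where $P=\sup\phi'$. So $\int_{-1}^1u_n\,dt\le CPe^{-\delta|n|}$, and by the equation the same holds for $|\ddot u_n|$. Hence
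\begin{equation}\label{dec2}
\phi'+\sigma|\phi''|\le C_\delta Pe^{-\delta|z|}.
\end{equation}

{\it Step 3: there are no fast oscillations.} For any $z_j\in[0,1]$, $u/P$ subconverges to a solution of $\ddot y+J_xy=0$, with $x$ a static kink. By (\ref{dec2}) the convergence holds in $\ell^2$, together with one time derivative, and $|y_n|+|\dot y_n|\le C_\delta e^{-\delta|n|}$ for all $t$ and all $\delta<a$.

The component of $y$ in $\ker J_x$ is affine in $t$ and bounded, hence constant. The vector $\sqrt{J_x}\,y+i\dot y$ evolves unitarily and has precompact orbit, so by the RAGE theorem \cite{rs} it lies in the closed span of the eigenvectors. Thus $\dot y$ is almost periodic. Its Fourier coefficient at a frequency $\omega\ne0$ is a time average, so it is $O(e^{-\delta|n|})$ for all $\delta<a$. It solves $J_xv=\omega^2v$ with $0<\omega^2\le2c+2$. The transfer matrices of this recurrence tend to a matrix of determinant $1$ and trace $2c-\omega^2\in[-2,2c)$, whose spectral radius is less than $e^a$. No nonzero solution can then decay so fast.

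Hence $\dot y=0$ and $y\in\ker J_x$. Since the $z_j$ were arbitrary, $\sigma|\phi''|_z=o(P)$ and the component of $\phi'$ normal to $\mathcal M$ is $o(P)$, uniformly in $z$.

{\it Step 4: the limit is $\chi_0$.} By Step 1 and (\ref{dec1}), the fibres approach $\mathcal M$ uniformly in $\ell^2$. So (\ref{three}) applies, and gives $|w|_z=o(\sigma P)$ and
\[
|\phi'|_z^2={\rm const}+o(P^2),\qquad|\phi'|_z^2=\mu\zeta'^2+o(P^2).
\]
Since $\zeta'=1$ somewhere, $|\phi'|_z^2=\mu+o(P^2)$. As $P\le\sup_z|\phi'|_z$, it follows that $P$ is bounded and $\zeta'\to1$ uniformly. After bounded translations, $\phi_j\to\chi_0$ uniformly.

{\it Step 5: contradiction.} Fix $k>2a/\pi$ as in Lemma \ref{tail} and put $\lambda_0=a+2\pi ik$. The function $\Delta_{\eps_j}$ has a zero
\[
\lambda_j=\lambda_0+\frac{\eps_j\lambda_0^2}{2\sinh a}+O(\eps_j^2),
\]
and $\re\lambda_j<a$. For $\delta=(a+\re\lambda_j)/2$ we have $\eta^2/\eps_j\to(4\pi^2k^2-a^2)/4>a^2$, so $\delta\sigma_j<\eta$. Thus (\ref{dec1}) holds for this $\delta$, with a constant depending on $j$, and (\ref{vanish}) gives $F(\phi_j,\lambda_j)=0$. But (\ref{cubic}) and (\ref{dec1}) with $\delta=2a/3$ give $|N_{\phi_j}|\le Ce^{-2a|z|}$ uniformly in $j$. By dominated convergence $F(\chi_0,\lambda_0)=0$, contrary to Lemma \ref{tail}.\epf

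\section{Kinks of complex speed}\label{sec:cx}

Theorem \ref{mono} leaves room for kinks whose tails oscillate as they decay. To treat these we let $\eps$ be complex. Let $\mathcal S$ be the space of smooth functions which, with all their derivatives, are $O(e^{-\delta|z|})$ for every $\delta<a$.

\begin{lemma}\label{approx}
There is a polynomial $\chi_\eps=\chi_0+\sum_{j=1}^{19}\eps^j\chi^{(j)}$, with real odd coefficients $\chi^{(j)}\in\mathcal S$, such that $R_\eps:=\eps\chi_\eps''+G(\chi_\eps)$ is odd and is $O(\eps^{20})$ in $\mathcal S$.
\end{lemma}

\pf Let $f\in\mathcal S$ be odd with $\ip f\psi\equiv0$. By (\ref{gap}), $Jw=f$ has a unique fibrewise solution orthogonal to $\psi$. It is odd, and all its derivatives are bounded. Then $J_0w=f-(J-J_0)w\in\mathcal S$. Since $J_0^{-1}$ is convolution with $e^{-a|n|}/(2\sinh a)$, we get $w\in\mathcal S$.

We work with formal power series. The residual is odd whenever $\chi-\pi/2$ is. Suppose it equals $\eps^jf+O(\eps^{j+1})$ with $\ip f\psi\equiv0$. By (\ref{ids}) this is true of $\chi_0$, with $j=1$. Subtracting $\eps^jw$ from $\chi$ leaves a residual $\eps^{j+1}f_1+O(\eps^{j+2})$.

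Now replace $z$ by $z+\eps^j\xi(z)$, with $\xi$ odd and of period $1$. This substitution commutes with $G$, so it adds $\xi''\psi+2\xi'\psi'$ to $f_1$, and $\mu\xi''$ to $\ip{f_1}\psi$. The function $\ip{f_1}\psi$ is odd and periodic, so $\xi$ can be chosen to cancel it. Proceed by induction, and truncate.\epf

Put $L_\eps=\eps\partial^2+J_{\chi_\eps}$. For $\phi=\chi_\eps+v$ with $v$ small, equation (\ref{tw}) can be written in two ways:
\begin{align}
L_\eps v&=-R_\eps-Q(v),\label{formA}\\
(\eps\partial^2+J_0)v&=-R_\eps-V_1v-V_2v.\label{formB}
\end{align}
Here $Q(v)=G(\chi_\eps+v)-G(\chi_\eps)-J_{\chi_\eps}v$ is quadratically small, and
\[
V_1=\int_0^1(J_{\chi_\eps+tv}-J_{tv})\,dt,\qquad V_2=\int_0^1(J_{tv}-J_0)\,dt
\]
are three-point difference operators. The coefficients of $V_1$ are $O(e^{-3a|z|/4})$, and those of $V_2$ are $O(\sum_{|j|\le1}|v(z+j)|^2)$.

The next estimate says that, apart from translations, approximate null vectors of $L_\eps$ oscillate rapidly.

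\begin{lemma}\label{low}
Let $\eps\ne0$ be small and complex, let $v\in H^2$ with $\int v\psi=0$, and put $f=L_\eps v$. Write $v=\xi\psi+w$ with $\xi$ periodic and $\ip w\psi\equiv0$. Then
\begin{align}
\|w\|^2&\le C\big(|\eps|\,\|v'\|^2+|\eps|\,\|v\|^2+\|f\|\,\|v\|\big),\label{lowa}\\
\|v\|&\le C\Big(\|w\|+|\eps|\,\|v'\|+|\eps|^{-1}\int_0^1|\ip f{\chi_\eps'}|\,dz\Big),\label{lowb}\\
\|v\|&\le C\big(|\eps|^{1/2}\|v'\|+|\eps|^{-1}\|f\|\big).\label{lowc}
\end{align}
\end{lemma}

\pf Estimate (\ref{lowa}) follows from $g\|w\|^2\le\int\bar vJv$ and $J_{\chi_\eps}=J+O(\eps)$. Let $W=\ip{v'}{\chi_\eps'}-\ip v{\chi_\eps''}$. Since $L_\eps\chi_\eps'=R_\eps'$, we have
\[
\eps W'=\ip f{\chi_\eps'}-\ip v{R_\eps'},
\]
which controls $W$ up to a constant. Differentiating $\mu\xi=\ip v\psi$ gives
\[
\mu\xi'=W+2\ip w{\psi'}+O(\eps)(|v|_z+|v'|_z).
\]
Both $\xi$ and $\xi'$ have mean zero, so the constant is controlled too, and Poincar\'e's inequality gives (\ref{lowb}). Substituting (\ref{lowa}) in (\ref{lowb}) gives (\ref{lowc}).\epf

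Let $\mathcal D=\{\eps\in\mathbb C:|\eps|<\eps_0,\ |\im\eps|>|\eps|^8\}$, with $\eps_0$ small.

\begin{prop}\label{cx}
For $\eps\in\mathcal D$, equation (\ref{formA}) has exactly one solution $v_\eps\in H^2$ with $\int v_\eps\psi=0$ and $\|v_\eps\|_{H^1}\le|\eps|^9$. It is holomorphic in $\eps$, and $\|v_\eps\|_{H^1}\le C|\eps|^{12}$.
\end{prop}

\pf The operator $J_{\chi_\eps}$ differs by $O(\im\eps)$ from the self-adjoint operator $J_{\chi_{\re\eps}}$. So the imaginary part of $\int\bar vL_\eps v$ gives
\[
\|v'\|^2\le C\|v\|^2+\|L_\eps v\|\,\|v\|/|\im\eps|.
\]
Together with (\ref{lowc}), this yields
\begin{equation}\label{res}
\|v\|_{H^1}\le C|\eps|^{-8}\|L_\eps v\|\qquad\text{whenever }\textstyle\int v\psi=0.
\end{equation}
Since $\psi$ is even, (\ref{res}) applies to odd functions. It holds also for the adjoint $L_{\bar\eps}$, so $L_\eps$ is invertible on odd functions. The map $v\mapsto-L_\eps^{-1}(R_\eps+Q(v))$ is then a contraction of the odd $H^1$ ball of radius $|\eps|^9$, and is holomorphic in $\eps$. This gives $v_\eps$. Uniqueness without the parity condition follows by applying (\ref{res}) to the difference of two solutions.\epf

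These solutions have very long tails near every small positive $\eps$.

\begin{prop}\label{rad}
For every sufficiently small $\eps_1>0$ there is $\eps\in\mathcal D$ with $|\eps-\eps_1|\le C\eps_1^7$ and $\|v_\eps\|_{2\eps_1^6}=\infty$.
\end{prop}

\pf We use the exponent $\lambda=x+iY$ as parameter, setting
\[
\eps(\lambda)=2(\cosh\lambda-c)/\lambda^2,
\]
so that $\Delta_{\eps(\lambda)}(\lambda)=0$. All $o(\cdot)$ terms refer to $\eps_1\to0$. For $0<x<a$, elementary calculus gives
\[
\max_Y|\arg(c-\cosh\lambda)|=\Theta(x):=\sin^{-1}\frac{\sinh x}{\sinh a}.
\]
The maximum is attained at $Y=y(x):=\cos^{-1}(c^{-1}\cosh x)$, modulo $2\pi$. The function $\Theta$ is convex, and $x/\sinh a\le\Theta(x)\le\pi/2$.

Let $k$ be the integer nearest to $\frac1{2\pi}\sqrt{2(c-c^{-1})/\eps_1}$. By the intermediate value theorem, $\eps(i(2\pi k+y_1))=\eps_1$ for some $y_1=y(0)+o(1)$. Put $\lambda_1=\eps_1^6+i(2\pi k+y_1)$. Since $\eps'(\lambda)=O(k^{-2})$, we have $|\eps(\lambda_1)-\eps_1|\le C\eps_1^7$.

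Let $\Gamma$ be the path which runs vertically from $\lambda_1$ to the curve $Y=2\pi k+y(x)$, and then follows that curve towards $a+2\pi ik$. As $\arg(-\lambda^2)=o(x)$, we have $|\arg\eps(\lambda)|=(1+o(1))\Theta(x)$ on $\Gamma$. So $\Gamma$ lies in the open set
\[
\Lambda=\Big\{\lambda:\ \tfrac12\eps_1^6<x<a,\ \ 0<Y-2\pi k<\pi,\ \ 0.9<\frac{|\arg\eps(\lambda)|}{\Theta(x)}<1.1\Big\}.
\]
For $\lambda\in\Lambda$, the number $\eps=\eps(\lambda)$ satisfies $|\eps|\le C\eps_1$ and lies in $\mathcal D$. We claim that
\begin{equation}\label{strip}
|\Delta_\eps(\lambda')|\ge x/C\qquad\text{for }|\re\lambda'|\le2x/3.
\end{equation}
Write $\Delta_\eps(\lambda')=\alpha-(-\eps\lambda'^2)$ with $\alpha=2(c-\cosh\lambda')$. Then $|\alpha|\ge\alpha_0:=2(c-\cosh\frac{2a}3)$, and $|\arg\alpha|\le\frac23\Theta(x)$ by convexity. If $|\eps\lambda'^2|\le\alpha_0/2$ the claim is clear. Otherwise $|\lambda'|$ is large, so $\arg(-\lambda'^2)=o(x)$. The arguments of $\alpha$ and $-\eps\lambda'^2$ then differ by an angle between $\Theta(x)/5$ and $\pi$, and (\ref{strip}) follows.

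By (\ref{strip}) and the Paley-Wiener theorem, $(\eps\partial^2+J_0)^{-1}$ has norm at most $C/x$ for both $\|\cdot\|$ and $\|\cdot\|_{2x/3}$. In (\ref{formB}) we have $V_2=O(|\eps|^{24})$, so this term can be removed by a Neumann series converging in both norms. Hence $\|v_\eps\|_{2x/3}\le C|\eps|^{12}/x\le1$. By (\ref{cubic}), the solution $\phi_\eps=\chi_\eps+v_\eps$ satisfies
\[
\int e^{4x|z|/3}|N_{\phi_\eps}|\,dz\le C .
\]

It follows that $\mathcal F(\lambda)=F(\phi_{\eps(\lambda)},\lambda)$ is holomorphic on $\Lambda$. At the far end of $\Gamma$ we have $\eps\to0$ and $\phi_\eps\to\chi_0$ uniformly, so the same bound gives $\mathcal F\to F(\chi_0,a+2\pi ik)$. This is nonzero by Lemma \ref{tail}. By the identity theorem there are points $\lambda$ arbitrarily close to $\lambda_1$ with $\mathcal F(\lambda)\ne0$. At such a point $\re\lambda<2\eps_1^6$, so (\ref{vanish}) forces $\|v_{\eps(\lambda)}\|_{2\eps_1^6}=\infty$.\epf

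\section{Exact propagating kinks}\label{sec:prop}

Fix $M>0$. Let $\Sigma_M$ be the set of $\eps>0$ for which there is a travelling kink with $\|\phi-K\|_{H^2}\le M$. Constants may now depend on $M$. We first show that the geodesic approximation describes all such kinks.

\begin{prop}\label{geo}
If $\eps$ is small, any travelling kink with $\|\phi-K\|_{H^2}\le M$ has a translate $\chi_\eps+v$ with $\int v\psi=0$ and $\sup_z|v|_z\le C\eps$.
\end{prop}

\pf Let $\phi_j$ be such kinks with $\eps_j\to0$. For any $z_j$, the functions $\phi_j(\cdot+z_j)$ subconverge locally uniformly to a continuous function whose fibres are finite energy static solutions. For this limit $r$ is continuous in $z$, takes values $\pm1$ and tends to $1$. So $r\equiv1$, and the fibres are Bogomol'nyi solutions by Theorem \ref{index}.

If $z_j\to\pm\infty$, the limit has equal boundary values and so is constant. If $z_j=0$, the limit $\phi_\infty$ avoids $\pi\Z$, so it takes values in $(0,\pi)$ and its fibres lie in $\mathcal M$. Together these facts show that $d=\phi_j-\phi_\infty\to0$ uniformly on $\R$. On each fibre $G(\phi_j)=(J_{\phi_\infty}+o(1))d$, and the component of $d$ along $\mathcal M$ tends to zero. Also $|G(\phi_j)|_z\to0$ uniformly, by (\ref{sob}). So (\ref{gap}) gives $|d|_z\to0$ uniformly.

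We may therefore use (\ref{tube}) and (\ref{three}) for all small $\eps$. By (\ref{sob}), $|\phi'|_z$, $\zeta'$ and $|w'|_z$ are bounded, while $|\zeta''|+|w''|_z\le C(1+|\phi''|_z)$. Thus $\|w\|\le C\eps$ and $\|w'\|^2\le\|w\|\,\|w''\|\le C\eps$.

To make these bounds uniform in $z$, consider
\[
H(z)=\eps|\phi''|_z^2+\ip{\phi'}{J_\phi\phi'}-3\zeta'^2\,U'''_{\chi_0\circ\zeta}(\psi\circ\zeta,\psi\circ\zeta,w).
\]
Since $\eps\phi'''+J_\phi\phi'=0$, the first two terms have derivative $U_\phi'''(\phi',\phi',\phi')$. Substituting $\phi'=\zeta'\psi\circ\zeta+w'$ and using (\ref{ids}), we find
\begin{gather*}
|H'|\le C\big(|w|_z(1+|\phi''|_z)+|w'|_z^2\big),\\
H=\eps|\phi''|_z^2+\ip{w'}{J_{\chi_0\circ\zeta}w'}+O(|w|_z).
\end{gather*}
So both the mean and the variation of $H$ over a period are $O(\eps)$, and hence $H\le C\eps$. As $J_{\chi_0\circ\zeta}\ge0$ and $|w|_z\le C\eps|\phi''|_z$, this gives $|\phi''|_z\le C$. Then $|w|_z\le C\eps$ and $|w''|_z\le C$, and by interpolation $|w'|_z^2\le C\eps$.

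Now (\ref{three}) gives $\zeta'^2={\rm const}+O(\eps)$, so $\zeta'=1+O(\eps)$. After a translation, $|\phi-\chi_0|_z\le C\eps$ and $|\phi'-\psi|_z\le C\sqrt\eps$. The function $t\mapsto\int(\phi(\cdot+t)-\chi_\eps)\psi$ is $O(\eps)$ at $t=0$, and has derivative $\mu+O(\sqrt\eps+|t|)$. A further translation by $O(\eps)$ makes it vanish.\epf

Next we discard a thin set of speeds. These are the speeds at which a phonon nearly keeps pace with the kink, or a vibration of the kink nearly repeats after one lattice cell. Fix an interval $I=[\eps_*,2\eps_*]$ with $\eps_*$ small, and put $\delta=\eps_*^{1/3}$ and
\[
D(q)=\Delta_\eps(iq)=2c-2\cos q-\eps q^2.
\]
Let $A$ be a large constant, depending only on $h$ and $M$.

\begin{defn}\rm
A point $\eps\in I$ is {\em marginal} if $|D(q)|\le8\delta^2$ and $|D'(q)|\le4\delta$ for some real $q$. It is {\em resonant} if some nonzero $v\in H^2$ satisfies
\begin{equation}\label{resonant}
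\|(\eps\partial^2+J)v\|\le A\eps\|v\|,\qquad\|v\|\le A\sqrt\eps\,\|v'\|,\qquad\|v\|_\delta\le\eps^{-1}\|v\|.
\end{equation}
It is {\em regular} if it is neither.
\end{defn}

\begin{lemma}\label{count}
The points of $I$ which are not regular have outer measure at most $C\eps_*^{7/6}\log^2\eps_*$.
\end{lemma}

\pf If $\eps$ is marginal, then $|q|\asymp\eps_*^{-1/2}$ and $q=\pi j+O(\delta)$ for an integer $j$. Hence $\eps\pi^2j^2=2c-2(-1)^j+O(\delta^2)$. This confines $\eps$ to $O(\eps_*^{-1/2})$ intervals of length $O(\eps_*^{5/3})$.

Let $\eps_1<\dots<\eps_n$ be resonant points spaced at least $\eps_*^2$ apart. Choose $v_i$ as in (\ref{resonant}), with $\|v_i'\|=1$. Then $\|v_i\|\le C\eps_*^{1/2}$ and $\|v_i''\|\le C\eps_*^{-1/2}$. Since $J$ is self-adjoint,
\[
|\eps_i-\eps_j|\,\Big|\int\bar v_i'v_j'\Big|\le C\eps_*\|v_i\|\,\|v_j\|\le C\eps_*^2.
\]
So the Gram matrix of the $v_i'$ has off-diagonal entries $O(1/|i-j|)$, and its norm is $O(|\log\eps_*|)$. For any orthogonal projection $\Pi$ it follows that
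\begin{equation}\label{bessel}
\sum_i\|\Pi v_i'\|^2\le C|\log\eps_*|\operatorname{rank}\Pi.
\end{equation}

Let $\rho=2|\log\eps_*|/\delta$. On $|z|>\rho$, the last condition in (\ref{resonant}) shows that $v_i$ has $L^2$ norm $O(\eps_*^{3/2})$. The half line inequality $\|f'\|^2\le2\|f\|\,\|f''\|$ then shows that $v_i'$ has norm $O(\eps_*^{1/2})$ there. Divide $[-\rho,\rho]$ into equal intervals whose length is a small multiple of $\eps_*^{1/2}$, and let $\Pi$ project onto the corresponding step functions. By Poincar\'e's inequality, $\|\Pi v_i'\|^2\ge\frac12$. So (\ref{bessel}) gives $n\le C\eps_*^{-5/6}\log^2\eps_*$. If the family is maximal, the resonant points are covered by $n$ intervals of length $2\eps_*^2$.\epf

Let $X$ be the complex Hilbert space of functions with $\int v\psi=0$ and finite norm $\|v\|_X=\|v\cosh\delta z\|_{H^2}$.

\begin{lemma}\label{reg}
Let $\eps_*$ be small and $\eps\in I$ regular. Then
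\begin{itemize}
\item[(a)] $\|v\|_X\le\eps^{-5}\|L_\eps v\|_\delta$ for all $v\in X$;
\item[(b)] any $v$ given by Proposition \ref{geo} lies in $X$, and $\|v\|_X\le\eps^{16}$.
\end{itemize}
\end{lemma}

\pf Let $q$ be real and $|y|\le2\delta$. As $\eps$ is not marginal, $|D(q)+iyD'(q)|\ge4\delta|y|$. Also $|D''|\le3$ in this strip, so $|D(q+iy)|\ge\delta|y|$. The zeros of $D$ in the strip are therefore real, simple and finite in number. By Plancherel's theorem,
\begin{equation}\label{free}
\|v\|_\delta\le C\eps^{-2/3}\|(\eps\partial^2+J_0)v\|_\delta\qquad(v\in X).
\end{equation}

(a) Suppose that $\|L_\eps v\|_\delta<\eps^3\|v\|_\delta$. Since $\|(J_{\chi_\eps}-J_0)v\|_\delta\le C\|v\|$, (\ref{free}) gives $\|v\|_\delta\le C\eps^{-2/3}\|v\|$. Hence $\|L_\eps v\|\le\eps^2\|v\|$. With (\ref{lowc}), this shows that $v$ satisfies (\ref{resonant}) when $A$ is large, a contradiction. So $\|v\|_\delta\le\eps^{-3}\|L_\eps v\|_\delta$, and the identity $\eps v''=L_\eps v-J_{\chi_\eps}v$ gives (a).

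(b) We first prove that $v$ decays, allowing constants to depend on $\eps$. The Green's function
\[
\mathcal G(z)=\frac1{2\pi}\int_{\im q=2\delta}\frac{e^{iqz}}{D(q)}\,dq
\]
satisfies $|\mathcal G(z)|\le C\min(1,e^{-2\delta z})$. For $z<0$ this is seen by moving the contour down across the simple real poles. Let $f\in L^1$ be the right side of (\ref{formB}). Then $v-\mathcal G*f$ is a bounded solution of the homogeneous equation, hence a finite trigonometric sum. It tends to zero at $+\infty$, so it vanishes. With $\gamma_T(z)=e^{2\delta\min(z,T)}$ we obtain
\[
\sup\gamma_T|v|\le C\int\gamma_T|f|\le C'+\tfrac12\sup\gamma_T|v|.
\]
For the second step, the coefficients of $V_1+V_2$ are integrable, so we split the integral at a large point independent of $T$. Letting $T\to\infty$, and arguing similarly at $-\infty$, gives $v=O(e^{-2\delta|z|})$. So $v\in X$.

We return to uniform constants. Since $V_2=O(\eps^2)$, (\ref{formB}) and (\ref{free}) give
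\begin{equation}\label{wt}
\|v\|_\delta\le C\eps^{-2/3}(\|v\|+\eps^{20}).
\end{equation}
Suppose $\|v\|\ge\eps^{18}$. Then (\ref{wt}) gives the third condition in (\ref{resonant}). By (\ref{formA}), $\|L_\eps v\|\le C\eps\|v\|$, which gives the first. For the second, write $v=\xi\psi+w$ as in Lemma \ref{low}. By (\ref{ids}) and $|v|_z\le C\eps$,
\[
\ip{Q(v)}{\chi_\eps'}=\tfrac12U'''_{\chi_0}(v,v,\psi)+O(\eps|v|_z^2)=O(\eps|w|_z+\eps^2|v|_z).
\]
So (\ref{lowb}) gives $\|v\|\le C(\|w\|+\eps\|v'\|)$, and (\ref{lowa}) then gives $\|v\|\le C\sqrt\eps\,\|v'\|$. These constants do not depend on $A$, so $\eps$ is resonant when $A$ is large, a contradiction. Hence $\|v\|<\eps^{18}$, and (\ref{wt}) and (\ref{formB}) give $\|v\|_X\le C\eps^{18-5/3}\le\eps^{16}$.\epf

We can now prove the main result.

\begin{thm}\label{main}
Let $0<h<2$ and $M>0$. For all small $s>0$, the set of speeds in $(0,s)$ at which there is a travelling kink with $\|\phi-K\|_{H^2}\le M$ has outer measure at most
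\[
C(h,M)\,s^{4/3}\log^2s.
\]
In particular, no family of travelling kinks bounded in $K+H^2$ has speeds filling an interval $(0,s_*]$.
\end{thm}

\pf We show that the regular points of $\Sigma_M\cap I$ form a discrete set. Suppose that one of them, $\eps_1$, is a limit of others. By Lemma \ref{reg}(a), $L_{\eps_1}$ has closed range in the weighted $L^2$ space. Projecting onto this range gives a left inverse $S$, with values in $X$ and norm at most $\eps_1^{-5}$. For complex $\eps$ in the disc $|\eps-\eps_1|<\eps_1^6$, the map
\[
v\mapsto-S\big(R_\eps+(L_\eps-L_{\eps_1})v+Q(v)\big)
\]
is a contraction of the ball $\|v\|_X\le\eps_1^6$. Its fixed point $v(\eps)$ is holomorphic in $\eps$, and $\|v(\eps)\|_X\le C\eps_1^{15}$.

Every solution of (\ref{formA}) in this ball is a fixed point. So, by Lemma \ref{reg}(b), $v(\eps)$ solves (\ref{formA}) at each regular point of $\Sigma_M$ in the disc. The residual $L_\eps v(\eps)+R_\eps+Q(v(\eps))$ is holomorphic and its zeros accumulate at $\eps_1$, so it vanishes throughout the disc.

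By the uniqueness in Proposition \ref{cx}, $v_\eps=v(\eps)$ wherever the disc meets $\mathcal D$. Thus $\|v_\eps\|_\delta<\infty$ there. Since $\delta>2\eps_1^6$, this contradicts Proposition \ref{rad}.

The regular points of $\Sigma_M\cap I$ are therefore countable. By Lemma \ref{count}, $\Sigma_M\cap I$ has outer measure $O(\eps_*^{7/6}\log^2\eps_*)$. Since the speed is proportional to $\sqrt\eps$, the corresponding speeds have outer measure $O(\eps_*^{2/3}\log^2\eps_*)$. Summing over dyadic intervals completes the proof.\epf

\section{Conclusion}\label{sec:conc}

We have shown that the static kinks of the TDSG system, and in particular of the dipole chain, do not continue to a bounded branch of exact propagating kinks. Monotone kinks are excluded at every sufficiently low speed. General kinks, with any fixed $H^2$ bound on the profile, are excluded at all low speeds outside a set of density zero. In both cases the obstruction is Lemma \ref{tail}, which comes from the complex zeros of the kink mass $m(b)$. This is consistent with the modified system of \cite{bvh}, where slow kinks move uniformly and the limiting tail contains no oscillatory exponentials.

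We have not proved that travelling kinks are absent altogether. Theorem \ref{main} allows nonmonotone kinks at isolated speeds and in the thin set of Lemma \ref{count}. It says nothing about profiles whose $H^2$ distance from $K$ diverges as $s\to0$. The speed thresholds come from compactness arguments and are not explicit, so at moderate speeds the evidence against travelling kinks remains the numerical work of \cite{spezol}.

\end{document}
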